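\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\title{The pole at zero of local subalgebra zeta functions}
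\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossmann conjectured that the subalgebra zeta function of every $p$-adic algebra has a pole at $s=0$. We disprove this with an explicit algebra of rank $3$ over $\Z_2$, and we show that no smaller rank is possible. We then prove the conjecture for every Lie ring at all but finitely many primes. This follows from a formula for the residue at zero of an arbitrary $p$-adic Lie lattice, valid for all $p$, as a sum over the perfect ideals of its Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $\OO$ be the ring of integers of a finite extension $K$ of $\Q_p$, with residue field of cardinality $q$. Let $A$ be an $\OO$-algebra, by which we mean a free $\OO$-module of finite rank $d\geq 1$ with a bilinear product. Write $a_n(A)$ for the number of $\OO$-subalgebras of index $q^n$. The \emph{subalgebra zeta function} of Grunewald--Segal--Smith \cite{GSS} is
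\[
\zeta_A(s)=\ZZ_A(q^{-s}),\qquad \ZZ_A(t)=\sum_{n\geq 0}a_n(A)\,t^n .
\]
The series $\ZZ_A(t)$ is a rational function; see \cite[Thm.~3.5]{GSS}, and \cite[Section 2.3]{Ros} for general $\OO$. When the product is zero one has
\begin{equation}\label{eq:abelian}
\ZZ_{\OO^d}(t)=\prod_{i=0}^{d-1}\frac1{1-q^it},\qquad
\lim_{t\to1}(1-t)\ZZ_{\OO^d}(t)=\frac1{(q)_{d-1}},
\end{equation}
where $(q)_m=(1-q)(1-q^2)\cdots(1-q^m)$. In 2014 Rossmann predicted that the pole at $t=1$ is present whatever the product is. We are concerned with the $p$-adic form of his conjecture.

\begin{conj}[{\cite[Conj.~II]{Ros}, see also \cite[Conj.~1]{Reu}}]
For every $\OO$-algebra $A$, the function $\zeta_A(s)$ has a pole at $s=0$.
\end{conj}

In Section \ref{sec:counter} we show that this is false.

\begin{thm}\label{thmA}
Let $A$ be the $\Z_2$-algebra with basis $a,b,z$ and products
\[
a^2=ba=a+b,\qquad ab=-a,\qquad b^2=4a,\qquad zA=Az=0 .
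\]
Then
\[
\ZZ_A(t)=\frac{1+2t+6t^2+10t^3+16t^4+16t^5+16t^6}{(1-4t^3)(1-8t^5)}.
\]
In particular $\zeta_A(s)$ is regular at $s=0$. The conjecture holds for all algebras of rank at most $2$, over any $\OO$.
\end{thm}

The algebras that arise in subgroup growth are Lie algebras, and for these we determine the polar part at zero. Let $L$ be a Lie lattice over $\OO$, and let $\mathcal P$ be the set of ideals $\fr b\neq L\otimes K$ of $L\otimes K$ such that $[\fr b,\fr b]=\fr b$. This set is finite and contains $0$. Let $c(\fr b)$ be the codimension of $\fr b$, let $\pi$ be a uniformiser, and let $\mathcal H_R(\fr b)$ be the set of subalgebras $H$ with
\[
\pi^R(L\cap\fr b)\subset H\subset L\cap \fr b .
\]
For such $H$ the module $H^{\ab}=H/[H,H]$ is finite. The following is Theorem \ref{thm:limit}.

\begin{thm}\label{thmB}
For every Lie lattice $L$ over $\OO$, the function $\zeta_L(s)$ has at most a simple pole at zero, and
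\[
\lim_{t\to 1}(1-t)\ZZ_L(t)=\lim_{n\to\infty}a_n(L)
=\lim_{R\to\infty}\ \sum_{\fr b\in\mathcal P}\frac{1}{(q)_{c(\fr b)-1}}\sum_{H\in\mathcal H_R(\fr b)}\lvert H^{\ab}\rvert^{c(\fr b)},
\]
where the last two limits are taken in $\Z_p$.
\end{thm}

The term $\fr b=0$ is the abelian value \eqref{eq:abelian}. It is the only term if $L\otimes K$ is soluble or simple. In general we compute the sum modulo $p$, and obtain the following in Theorem \ref{thm:generic}.

\begin{thm}\label{thmC}
Let $\mathcal L$ be a non-zero Lie lattice over the ring of integers of a number field $k$. For all but finitely many primes $p$, and every finite extension $K$ of $\Q_p$ containing $k$, the function $\zeta_{\mathcal L\otimes\OO}(s)$ has a simple pole at zero.
\end{thm}

\subsection*{Related work}
For nilpotent algebras, Rossmann made the sharper prediction that the residue at zero is that of \eqref{eq:abelian} \cite[Conj.~IV]{Ros}. Reunbrouck \cite{Reu} recast both conjectures in terms of the $p$-adic asymptotics of the numbers $a_n(A)$, a point of view that we adopt. He proved the existence of the pole for residually nilpotent algebras, and the residue formula for graded nilpotent algebras. Petschick and Reunbrouck \cite{PR} then proved the residue formula for all nilpotent algebras, in a quantitative form, and also studied small poles of soluble algebras. Thus the nilpotent case of Theorem \ref{thmB} is theirs. Our interest lies in Lie algebras with a non-zero Levi factor, where the residue can differ from the abelian one.

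Counting subalgebras by homothety classes, as in Section \ref{sec:counter}, is a standard method \cite{KV,Voll}. The congruences in Section \ref{sec:Lie} come from counting orbits of $p$-groups and complements of abelian ideals, two classical devices in the enumeration of subgroups of finite groups.

\subsubsection*{Conventions}
Algebras need not be associative or unital, and subalgebras are $\OO$-submodules closed under the product. For a subalgebra $H$ we write $H^2$ for the span of all products of two elements of $H$. A Lie algebra $H$ is \emph{perfect} if $H=[H,H]$. The valuation is normalised by $\val(\pi)=1$. A \emph{sublattice} is a submodule of finite index.

\section{Preliminaries}

\subsection{Sublattices of a direct sum}\label{sec:triples}
A sublattice $\Lambda$ of a direct sum $M'\oplus M''$ of free $\OO$-modules is the same as a triple $(H,W,\delta)$, where $H\subset M'$ and $W\subset M''$ are sublattices and $\delta\colon H\to M''/W$ is a linear map. The correspondence is
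\[
\Lambda=\{x+y \mid x\in H,\ y\in M'',\ y+W=\delta(x)\}.
\]
Thus $H$ is the projection of $\Lambda$ to $M'$, and $W=\Lambda\cap M''$. The index of $\Lambda$ is $[M':H]\,[M'':W]$.

\subsection{Two congruences}
The \emph{type} of a sublattice $W\subset\OO^c$ is the sequence $\lambda_1\leq\dots\leq\lambda_c$ such that $\OO^c/W\cong\bigoplus\OO/\pi^{\lambda_i}$. Its \emph{spread} is $\lambda_c-\lambda_1$.

\begin{lemma}\label{lem:spread}
Let $c\geq 1$.
\begin{itemize}
\item[(i)] The number of sublattices of $\OO^c$ of a given type, of spread $\sigma\geq1$, is divisible by $q^{\sigma-1}$.
\item[(ii)] The number of sublattices of $\OO^c$ of index $q^m$ is congruent to $1/(q)_{c-1}$ modulo $q^{m+1}\Z_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $\GL_c(\OO)\to\GL_c(\OO/\pi)$ is a pro-$p$ group preserving types, so its orbits have $p$-power cardinality. If $W=\bigoplus\pi^{\lambda_i}\OO e_i$, the transformations $e_1\mapsto e_1+xe_c$ with $x\in\pi\OO$ produce $q^{\sigma-1}$ distinct lattices. This proves (i).

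By \eqref{eq:abelian}, the number in (ii) is the sum of the coefficients of $1,t,\dots,t^m$ in $\prod_{i=1}^{c-1}(1-q^it)^{-1}$. The coefficient of $t^j$ is divisible by $q^j$, and the $p$-adic sum of all the coefficients is $1/(q)_{c-1}$.
\end{proof}

\subsection{Residues as $p$-adic limits}
The following observation is the form in which we use the viewpoint of \cite{Reu}.

\begin{lemma}\label{lem:residue}
Let $F\in\Q(t)$ have an expansion $\sum_{n\geq0} c_nt^n$ with integer coefficients. If $c_n\to\ell$ in $\Z_p$, then $(1-t)F$ is regular at $t=1$, with value $\ell$.
\end{lemma}

\begin{proof}
Write $(1-t)F=f/g$ with $f,g\in\Q[t]$ coprime. The coefficients of $(1-t)F$ tend to zero in $\Z_p$ and have sum $\ell$. We may therefore evaluate $g\cdot(1-t)F=f$ at $t=1$, which gives $g(1)\ell=f(1)$. By coprimality $g(1)\neq0$.
\end{proof}

\section{A zeta function with no pole at zero}\label{sec:counter}

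\subsection{Algebras of rank two}\label{sec:ranktwo}
Let $B$ be an $\OO$-algebra of rank $2$. Every sublattice of $B$ has the form
\[
H=\pi^m(\OO v+\pi^rB),\qquad m,r\geq0,\quad v\in B\setminus\pi B.
\]
The integers $m,r$ and the line spanned by $v$ modulo $\pi^r$ are uniquely determined. The last two data describe the homothety class of $H$. The index of $H$ is $q^{2m+r}$.

Complete $v$ to a basis $v,v'$, and write the four products $v^2,\ vv',\ v'v,\ v'^2$, in this order, as $\alpha_iv+\beta_iv'$ for $i=1,\dots,4$. In the basis $\pi^mv,\ \pi^{m+r}v'$ of $H$, the four products of basis vectors are the columns of
\begin{equation}\label{eq:matrix}
\pi^m\begin{pmatrix}
\alpha_1&\pi^r\alpha_2&\pi^r\alpha_3&\pi^{2r}\alpha_4\\
\pi^{-r}\beta_1&\beta_2&\beta_3&\pi^r\beta_4
\end{pmatrix}.
\end{equation}
Hence $H$ is a subalgebra if and only if
\begin{equation}\label{eq:condition}
m\geq r-\val(\beta_1).
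\end{equation}
In that case $H/H^2$ is the cokernel of \eqref{eq:matrix}. With $D_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$, the ideal of maximal minors of \eqref{eq:matrix} is
\begin{equation}\label{eq:minors}
\pi^{2m}\bigl(D_{12},\,D_{13},\,\pi^rD_{14},\,\pi^rD_{23},\,\pi^{2r}D_{24},\,\pi^{2r}D_{34}\bigr).
\end{equation}

\begin{prop}\label{prop:ranktwo}
If $B$ has rank $1$ or $2$, then $\zeta_B(s)$ has a simple pole at zero.
\end{prop}

\begin{proof}
In rank $1$ we have $\ZZ_B=1/(1-t)$. In rank $2$, the coefficient $\beta_1$ is a unit multiple of the binary cubic $f(v)=\det(v,v^2)$. For $j\geq1$ let $N_j$ be the number of zeros of $f$ in $\mathbb P^1(\OO/\pi^j)$. Condition \eqref{eq:condition} is empty for $r\leq m$. For $r=m+j$ it is satisfied by $q^mN_j$ lines modulo $\pi^r$. Summing over $m$ and $r$ gives
\[
\ZZ_B(t)=\frac1{1-qt^3}\Bigl(\frac{1+t^3}{1-t^2}+\sum_{j\geq1}N_jt^j\Bigr).
\]
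If $f=0$, then $N_j=(q+1)q^{j-1}$. Otherwise, for large $j$, every zero modulo $\pi^j$ is close to a root of $f$ in $\mathbb P^1(K)$. Near a root of multiplicity $\mu$ we have $\val f=\mu\val x+\gamma$, for an affine coordinate $x$ centred at the root and a constant $\gamma\geq0$. This root contributes $q^{\,j-\lceil(j-\gamma)/\mu\rceil}$ to $N_j$. The contribution is constant if $\mu=1$, and tends to zero in $\Z_p$ if $\mu>1$.

In all cases $N_j$ converges in $\Z_p$ to a non-negative integer $\nu$. By Lemma \ref{lem:residue}, the value of $(1-t)\ZZ_B(t)$ at $t=1$ is $(1+\nu)/(1-q)\neq0$.
\end{proof}

\subsection{The example}
From now on in this section $\OO=\Z_2$, and $B=\Z_2a\oplus\Z_2b$ has the product
\[
a^2=ba=a+b,\qquad ab=-a,\qquad b^2=4a.
\]
Call a subalgebra $H\subset B$ of finite index \emph{initial} if it is the largest subalgebra of $B$ in its homothety class. By \eqref{eq:condition}, every subalgebra of finite index is uniquely of the form $2^mH$, with $m\geq0$ and $H$ initial.

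\begin{lemma}\label{lem:initial}
If $H$ is initial, then $H/H^2$ is finite and cyclic. Writing $[B:H]=2^{w(H)}$ and $\lvert H/H^2\rvert=2^{h(H)}$, we have
\[
P(t,y)\coloneqq\sum_{H\ \mathrm{initial}}t^{w(H)}y^{h(H)}=ty+\frac{1+t^2y+t^2y^2}{1-2t^3y^2}.
\]
\end{lemma}

\begin{proof}
For $r=0$ the initial subalgebra is $B=B^2$, which contributes $1$. For $r\geq1$ we divide the lines into two disjoint families.

\smallskip
\emph{First family: $v=a+xb$ and $v'=b$, with $x\in\Z_2$.} Here
\[
\begin{pmatrix}\alpha_i\\ \beta_i\end{pmatrix}_{i=1}^4=
\begin{pmatrix}
1+4x^2&4x-1&1+4x&4\\
1-4x^3&x-4x^2&1-x-4x^2&-4x
\end{pmatrix}.
\]
Since $\beta_1$ is a unit, the initial subalgebra has $m=r$. The matrix \eqref{eq:matrix} then has a unit entry, so its cokernel is cyclic. Modulo $2$ we have $D_{12}\equiv x+1$ and $D_{13}\equiv x$, and one of these is a unit. By \eqref{eq:minors} we get $(w,h)=(3r,2r)$. There are $2^r$ such lines modulo $2^r$. Together with $B$, this family contributes $1/(1-2t^3y^2)$.

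\smallskip
\emph{Second family: $v=b+xa$ and $v'=a$, with $x\in2\Z_2$.} Here
\[
\begin{pmatrix}\alpha_i\\ \beta_i\end{pmatrix}_{i=1}^4=
\begin{pmatrix}
x^2+x&x+1&x&1\\
4-x^3&1-x^2&x-1-x^2&1-x
\end{pmatrix}.
\]
Now $\val(\beta_1)=2$, so the initial subalgebra has $m=\max(0,r-2)$. The second row of \eqref{eq:matrix} has a unit entry, in the second column if $r\leq2$ and in the first column if $r\geq2$. So the cokernel is again cyclic. One computes
\[
D_{12}=(x+1)(x-4),\qquad D_{13}=-5x,\qquad D_{23}=-(x+1).
\]
Thus the ideal \eqref{eq:minors} is $2^{2m}(x,4,2^r)$.

For $r=1$ there is one line, with $(w,h)=(1,1)$. For $r=m+2\geq2$ there are $2^m$ lines with $x\equiv2\bmod4$, giving $(w,h)=(3m+2,2m+1)$, and $2^m$ lines with $x\equiv0\bmod4$, giving $(w,h)=(3m+2,2m+2)$. This family contributes $ty+(t^2y+t^2y^2)/(1-2t^3y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The last assertion is Proposition \ref{prop:ranktwo}. For the formula, write $A=B\oplus\Z_2z$. The sublattice attached to a triple $(H,2^e\Z_2z,\delta)$ as in Section \ref{sec:triples} is a subalgebra if and only if $H$ is a subalgebra and $\delta(H^2)=0$.

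If $H$ is initial with $h(H)=h$, then
\[
2^mH/(2^mH)^2\cong H/2^mH^2\cong\Z/2^m\oplus\Z/2^{m+h}.
\]
Counting the homomorphisms from this group to $\Z/2^e$, we obtain
\[
\ZZ_A(t)=\sum_{H\ \mathrm{initial}}t^{w(H)}\sum_{m,e\geq0}2^{\min(e,m)+\min(e,m+h(H))}\,t^{2m+e}.
\]
Splitting the inner sum into the ranges $e<m$ and $e\geq m$, we find that it equals
\[
\frac1{1-4t^3}\left(\frac{t^2}{1-t^2}+\frac1{1-2t}-\frac{t\,(2t)^{h(H)}}{(1-t)(1-2t)}\right).
\]
The first two terms in the bracket add up to $(1-2t^3)/\bigl((1-t^2)(1-2t)\bigr)$. By Lemma \ref{lem:initial},
\[
(1-2t^3)P(t,1)=(1+t)(1+2t^2-2t^3),\qquad P(t,2t)=2t^2+\frac{1+2t^3+4t^4}{1-8t^5}.
\]
Therefore
\begin{align*}
(1-t)(1-2t)(1-4t^3)\,\ZZ_A(t)&=1+2t^2-2t^3-tP(t,2t)\\
&=\frac{1-t+2t^2-4t^3-2t^4-12t^5-16t^7+32t^8}{1-8t^5}.
\end{align*}
The numerator factors as
\[
(1-t)(1-2t)(1+2t+6t^2+10t^3+16t^4+16t^5+16t^6).
\]
This gives the stated formula, and $\zeta_A(0)=67/21$.
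\end{proof}

\section{The residue at zero for Lie lattices}\label{sec:Lie}

In this section $L$ is a Lie lattice of rank $d\geq1$ over an arbitrary $\OO$, and $\fr g=L\otimes K$. We keep the notation of Theorem \ref{thmB}, and set $L_{\fr b}=L\cap\fr b$ for an ideal $\fr b\subset\fr g$.

Let $\fr r$ be the radical of $\fr g$. A perfect ideal $\fr b$ is the last term of the derived series of $\fr b+\fr r$, so it is determined by its image in the semisimple algebra $\fr g/\fr r$. Hence $\mathcal P$ is finite. Put
\[
S_R=\sum_{\fr b\in\mathcal P}\frac{1}{(q)_{c(\fr b)-1}}\sum_{H\in\mathcal H_R(\fr b)}\lvert H^{\ab}\rvert^{c(\fr b)}\in\Z_p .
\]

We shall vary a subalgebra in two ways, by inner automorphisms and by cocycles. Those which vary a lot do not contribute to $a_n(L)$ modulo a fixed power of $q$. The others turn out to be close to a perfect ideal, and can be counted directly.

\subsection{Inner automorphisms}
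Let $G\subset\Aut(L)$ be the closed subgroup generated by the automorphisms $\exp(p^{d+1}\ad x)$, for $x\in L$. It acts trivially on $L/pL$, so it is a pro-$p$ group. It preserves every ideal of $\fr g$.

\begin{lemma}\label{lem:orbit}
For every $k\geq0$ there is an integer $\kappa$ such that $p^\kappa[L,\Lambda]\subset\Lambda$ for every sublattice $\Lambda\subset L$ whose $G$-orbit has at most $p^k$ elements.
\end{lemma}

\begin{proof}
Let $x\in L$ and $D=p^{k+d+1}\ad x$. The orbit of $\Lambda$ under $\exp(p^{d+1}\ad x)$ has $p$-power length at most $p^k$. Hence $\Lambda$ is stable under $T=\exp(D)-1$.

Since $T\in p^{d+1}\End(L)$, the Cayley--Hamilton theorem gives $T^j\in p^{(d+1)(j-d+1)}\OO[T]$ for $j\geq d$. In particular $T^j/j\in\OO[T]$ for such $j$. It follows that
\[
d!\,D=d!\sum_{j\geq1}(-1)^{j-1}T^j/j\in\OO[T],
\]
so $d!\,D$ preserves $\Lambda$.
\end{proof}

\subsection{Packets and rigid subalgebras}
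Fix an integer $r\geq1$. We shall compute $a_n(L)$ modulo $q^r$ for large $n$.

For a sublattice $\Lambda\subset L$ of index $q^n$, let $e(\Lambda)$ be the least $e$ such that $\pi^eL\subset\Lambda$. Then $e(\Lambda)\geq n/d$. We always assume $n\geq2rd$, so that $e(\Lambda)\geq2r$.

\begin{definition}
Let $\Lambda$ be a subalgebra of index $q^n$, and put $I=\pi^{e(\Lambda)-r}L$. The \emph{packet} of $\Lambda$ is the set of subalgebras $\Lambda'$ such that
\[
\Lambda'+I=\Lambda+I,\qquad\Lambda'\cap I=\Lambda\cap I .
\]
\end{definition}

The members of a packet have the same index and the same value of $e$. So the packets partition the set of subalgebras of index $q^n$,and they are permuted by $G$.

We have $[I,I]\subset\pi^{e(\Lambda)}L\subset\Lambda\cap I$. Hence $\Lambda\cap I$ is an ideal of $\Lambda+I$, and $N=I/(\Lambda\cap I)$ is an abelian ideal of the quotient. The packet of $\Lambda$ corresponds to the set of subalgebras complementary to $N$. These are the graphs of the derivations
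\begin{equation}\label{eq:derivations}
\Lambda/(\Lambda\cap I)\longrightarrow N .
\end{equation}
In particular the cardinality of a packet is a power of $q$.

\begin{definition}
A subalgebra is \emph{$r$-rigid} if its packet has fewer than $q^r$ members, and the $G$-orbit of its packet consists of fewer than $q^r$ packets.
\end{definition}

Both cardinalities are powers of $p$, so we obtain the following.

\begin{lemma}\label{lem:negligible}
A $G$-stable union of packets of subalgebras of index $q^n$ which contains no $r$-rigid subalgebra has cardinality divisible by $q^r$. \qed
\end{lemma}

\begin{lemma}\label{lem:rigid}
There is an integer $\kappa$ such that every $r$-rigid subalgebra $\Lambda$ of sufficiently large index satisfies
\begin{align}
p^\kappa[L,\Lambda]&\subset\Lambda,\label{eq:almostideal}\\
\pi^r\Lambda&\subset[\Lambda,\Lambda]+\pi^{e(\Lambda)-r}L.\label{eq:almostperfect}
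\end{align}
\end{lemma}

\begin{proof}
The $G$-orbit of $\Lambda$ has fewer than $q^{2r}$ elements, so Lemma \ref{lem:orbit} gives \eqref{eq:almostideal}.

When the index is large, $p^\kappa$ divides $\pi^{e(\Lambda)-r}$, and then $[\Lambda,I]\subset\Lambda\cap I$. Thus $\Lambda$ acts trivially on $N$. The derivations \eqref{eq:derivations} are therefore the linear maps $Q\to N$, where $Q=\Lambda/([\Lambda,\Lambda]+\Lambda\cap I)$.

By the definition of $e(\Lambda)$, the module $N$ contains a copy of $\OO/\pi^r$. If $\pi^rQ\neq0$, then $Q$ surjects onto $\OO/\pi^r$, and the packet has at least $q^r$ members. Hence $\pi^rQ=0$, which implies \eqref{eq:almostperfect}.
\end{proof}

For $\fr b\in\mathcal P$ and $H\in\mathcal H_R(\fr b)$, let $\mathcal T_n(H)$ be the set of subalgebras $\Lambda\subset L$ of index $q^n$ such that
\begin{equation}\label{eq:near}
\Lambda+\pi^{e(\Lambda)-2r}L=H+\pi^{e(\Lambda)-2r}L .
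\end{equation}
Let $\mathcal T_{n,R}$ be the union of the sets $\mathcal T_n(H)$ over all $\fr b\in\mathcal P$ and $H\in\mathcal H_R(\fr b)$. It is a $G$-stable union of packets, and it increases with $R$.

\begin{prop}\label{prop:near}
There is an integer $R_0$ such that, for all large $n$, the set $\mathcal T_{n,R_0}$ contains every $r$-rigid subalgebra of index $q^n$.
\end{prop}

\begin{proof}
Otherwise, for every $j$ there is an $r$-rigid subalgebra $\Lambda_j$, of index $q^{n_j}$ with $n_j\geq j$, which does not lie in $\mathcal T_{n_j,j}$. Put $e_j=e(\Lambda_j)$, so that $e_j\to\infty$.

By a diagonal argument, we may restrict $j$ to an infinite set along which $\Lambda_j+\pi^iL$ is eventually constant for each $i$. Then there is a submodule $H\subset L$ such that, for each $i$,
\begin{equation}\label{eq:converge}
\Lambda_j+\pi^iL=H+\pi^iL\qquad\text{for }j\gg0 .
\end{equation}
Submodules of $L$ are closed. So $H$ is a subalgebra, and Lemma \ref{lem:rigid} gives
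\[
p^\kappa[L,H]\subset H,\qquad\pi^rH\subset[H,H].
\]
Thus $\fr b=H\otimes K$ is a perfect ideal of $\fr g$. If $H$ contained $\pi^iL$, then so would $\Lambda_j$ for large $j$, by \eqref{eq:converge} and Nakayama's lemma. This is impossible, so $\fr b\in\mathcal P$.

Let $g_j$ be the largest integer with $\Lambda_j\subset L_{\fr b}+\pi^{g_j}L$. By \eqref{eq:converge}, $g_j\to\infty$. Reading \eqref{eq:almostperfect} in the Lie lattice $L/L_{\fr b}$, we get
\[
g_j+r\geq\min(2g_j,\,e_j-r).
\]
Hence $g_j\geq e_j-2r$ for large $j$.

Choose a linear projection $L\to L_{\fr b}$, and let $H_j$ be the image of $\Lambda_j$. The last inequality shows that
\[
\Lambda_j+\pi^{e_j-2r}L=H_j+\pi^{e_j-2r}L .
\]
Take $i$ with $\pi^iL_{\fr b}\subset\pi H$. For large $j$ we have $H_j+\pi^iL_{\fr b}=H$ by \eqref{eq:converge}, so $H_j=H$ by Nakayama's lemma. Also $H\in\mathcal H_j(\fr b)$ for large $j$. Therefore $\Lambda_j\in\mathcal T_{n_j,j}$, a contradiction.
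\end{proof}

\subsection{The contribution of a perfect ideal}

\begin{prop}\label{prop:count}
Let $\fr b\in\mathcal P$, $c=c(\fr b)$ and $H\in\mathcal H_R(\fr b)$. For all large $n$,
\[
\lvert\mathcal T_n(H)\rvert\equiv\frac{\lvert H^{\ab}\rvert^c}{(q)_{c-1}}\pmod{q^r\Z_p}.
\]
\end{prop}

\begin{proof}
Choose a submodule $C\cong\OO^c$ with $L=L_{\fr b}\oplus C$, and let $e\geq R+4r$.

Consider a sublattice $\Lambda$ with $e(\Lambda)=e$ that satisfies \eqref{eq:near}. By Nakayama's lemma its projection to $L_{\fr b}$ is $H$. So it corresponds to a triple $(H,W,\delta)$ as in Section \ref{sec:triples}, with
\begin{equation}\label{eq:triple}
\pi^eC\subset W\subset\pi^{e-2r}C,\qquad\delta\colon H\to\pi^{e-2r}C/W .
\end{equation}
Conversely, let $\Lambda$ be given by a triple satisfying \eqref{eq:triple}. Since $\pi^{2r}\delta=0$, we have $\pi^{R+2r}L_{\fr b}\subset\Lambda$. Hence $\pi^eL\subset\Lambda$, and $e(\Lambda)=e$ if and only if $\pi^{e-1}C\not\subset W$. In that case \eqref{eq:near} holds.

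Let $x+y$ and $x'+y'$ be elements of such a $\Lambda$, with $x,x'\in H$ and $y,y'\in\pi^{e-2r}C$. As $L_{\fr b}$ is an ideal and $e\geq R+4r$,
\[
[x+y,x'+y']-[x,x']\in\pi^{e-2r}L_{\fr b}+\pi^{2e-4r}L\subset\Lambda .
\]
So $\Lambda$ is a subalgebra if and only if $[H,H]\subset\Lambda$, that is, $\delta([H,H])=0$.

Define $m$ by $q^n=q^m[L_{\fr b}:H]$. For $n\geq d(R+4r)$ we conclude that
\begin{equation}\label{eq:sum}
\lvert\mathcal T_n(H)\rvert=\sum_W\bigl\lvert\Hom_{\OO}\bigl(H^{\ab},\,\pi^{e(W)-2r}C/W\bigr)\bigr\rvert .
\end{equation}
Here $W$ runs over the sublattices of $C$ of index $q^m$ and spread at most $2r$, and $e(W)$ is the least $e$ with $\pi^eC\subset W$.

The summand depends only on the type of $W$. By Lemma \ref{lem:spread}(i), the types of spread greater than $r$ contribute $0$ modulo $q^r$.

If $W$ has spread at most $r$, then $\pi^{e(W)-2r}C/W$ is a direct sum of $c$ cyclic modules, each of length at least $r$. If $\pi^rH^{\ab}=0$, the summand equals $\lvert H^{\ab}\rvert^c$. Otherwise the summand and $\lvert H^{\ab}\rvert^c$ are both divisible by $q^r$.

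Using Lemma \ref{lem:spread}(i) once more, we see that \eqref{eq:sum} is congruent modulo $q^r$ to $\lvert H^{\ab}\rvert^c$ times the number of all sublattices of $C$ of index $q^m$. Now apply Lemma \ref{lem:spread}(ii).
\end{proof}

\begin{theorem}\label{thm:limit}
The sequences $(a_n(L))_n$ and $(S_R)_R$ converge in $\Z_p$ to the same limit $\ell(L)$. The function $(1-t)\ZZ_L(t)$ is regular at $t=1$, with value $\ell(L)$.
\end{theorem}

\begin{proof}
Fix $r$, and let $R\geq R_0$, with $R_0$ as in Proposition \ref{prop:near}. For large $n$, Lemma \ref{lem:negligible} gives $a_n(L)\equiv\lvert\mathcal T_{n,R}\rvert$ modulo $q^r$.

The finitely many submodules $H$ occurring in $S_R$ remain distinct modulo a high power of $\pi$. So the sets $\mathcal T_n(H)$ are disjoint for large $n$, and Proposition \ref{prop:count} yields
\[
a_n(L)\equiv S_R\pmod{q^r\Z_p}\qquad\text{for }n\gg0 .
\]
As $r$ and $R\geq R_0$ are arbitrary, this proves the first assertion. The second follows from Lemma \ref{lem:residue}.
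\end{proof}

\begin{corollary}
If $L\otimes K$ is soluble or simple, then $\zeta_L(s)$ has a simple pole at zero, and $\ell(L)=1/(q)_{d-1}$.
\end{corollary}

\begin{proof}
In both cases $\mathcal P=\{0\}$.
\end{proof}

\begin{example}
Let $p$ be odd, $q=p$, and $L=\fr{gl}_2(\Z_p)=S\oplus\Z_p$, where $S=\fr{sl}_2(\Z_p)$. Then $\mathcal P=\{0,S\otimes\Q_p\}$. The bracket is an isomorphism $\bigwedge^2S\to S$, so $\lvert H^{\ab}\rvert=[S:H]$ for every subalgebra $H$ of finite index in $S$. The known formula \cite{dST,KV}
\[
\ZZ_S(t)=\frac{1-qt^3}{(1-t)(1-qt)(1-qt^2)(1-q^2t^2)}
\]
gives $\sum_H\lvert H^{\ab}\rvert=\ZZ_S(q)=1/(q)_3$. Hence $\ell(L)=2/(q)_3$, which is twice the abelian value. Rossmann observed the same factor of $2$ for the topological zeta function of $\fr{gl}_2$ \cite[Section 8.2]{Ros}.
\end{example}

\section{Lie rings at almost all primes}

Reducing Theorem \ref{thm:limit} modulo $p$ gives, for all large $R$,
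\begin{equation}\label{eq:modp}
\ell(L)\equiv\sum_{\fr b\in\mathcal P}\#\{H\in\mathcal H_R(\fr b)\mid H\text{ is perfect}\}\pmod p .
\end{equation}
We shall evaluate the right hand side using a pro-$p$ group whose number of fixed points is bounded independently of $p$.

\subsection{Subalgebras containing the positive root spaces}
The next lemma is the Lie algebra form of the well-known description of horospherical subgroups. We include a proof, since we need it in positive characteristic.

\begin{lemma}\label{lem:horo}
Let $\Phi$ be a root system of rank $\rho$. Let $\fr s=\fr n^-\oplus\fr t\oplus\fr n$ be the corresponding Chevalley algebra over a field whose characteristic is sufficiently large in terms of $\Phi$. Then $\fr s$ has at most $2^\rho$ subalgebras $\fr h$ satisfying $\fr h=[\fr h,\fr h]+\fr n$.
\end{lemma}

\begin{proof}
We may assume that the characteristic exceeds $3$, that the Killing form is non-degenerate, and that all principal minors of the Cartan matrix are non-zero. Let $e_{\pm\alpha},h_\alpha$ be the Chevalley generators, indexed by the simple roots. Put
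\[
J=\{\alpha\mid e_{-\alpha}\in\fr h\},
\]
and let $\fr q'\subset\fr h$ be the subalgebra generated by $\fr n$ and the $e_{-\alpha}$ with $\alpha\in J$. Then $\fr q=\fr q'+\fr t$ is a standard parabolic subalgebra, and $[\fr q,\fr q]\subset\fr q'$. It suffices to prove that $\fr h\subset\fr q$, for then $\fr h=\fr q'$ is determined by $J$.

The Killing form identifies $\fr s/\fr q$ with the dual of the nilradical $\fr u$ of $\fr q$. Since $\fr u$ is the ideal of $\fr n$ generated by the $e_\alpha$ with $\alpha\notin J$, the vectors of $\fr s/\fr q$ killed by $\fr n$ are spanned by the $e_{-\alpha}$ with $\alpha\notin J$.

Suppose that $\fr h\not\subset\fr q$. As $\fr n$ acts nilpotently, $(\fr h+\fr q)/\fr q$ contains a non-zero vector killed by $\fr n$. So $\fr h$ contains an element
\[
x=\tau+\sum_{\alpha\in J'}c_\alpha e_{-\alpha},\qquad\tau\in\fr t,\quad c_\alpha\neq0,
\]
where $J'$ is non-empty and disjoint from $J$. Bracketing with $e_\alpha$ shows that $h_\alpha\in\fr h$ for each $\alpha\in J'$. The Cartan matrix of $J'$ is invertible, so the elements $[h_\alpha,x]$ span the same space as the $e_{-\alpha}$, for $\alpha\in J'$. Hence $J'\subset J$, a contradiction.
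\end{proof}

\subsection{Non-vanishing of the residue}

\begin{theorem}\label{thm:generic}
Let $\mathcal L$ be a Lie lattice of rank $d\geq1$ over the ring of integers of a number field $k$. Let $\rho$ be the absolute rank of a Levi factor of $\mathcal L\otimes k$. For all sufficiently large $p$, and every finite extension $K$ of $\Q_p$ containing $k$, the number $\ell(\mathcal L\otimes\OO)$ is congruent modulo $p$ to an integer between $1$ and $2^\rho$. In particular, $\zeta_{\mathcal L\otimes\OO}(s)$ has a simple pole at zero.
\end{theorem}

\begin{proof}
We take $p>\max(d,2^\rho)$, and large enough for Lemma \ref{lem:horo}. Spread out a Levi decomposition of $\mathcal L\otimes k$. For large $p$, the lattice $L=\mathcal L\otimes\OO$ is then of the form $S\oplus L_{\fr r}$, where $\fr r$ is the radical of $\fr g=L\otimes K$, and $S$ is the Lie algebra of a simply connected semisimple group scheme over $\OO$.

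By Lang's theorem and Hensel's lemma, this group scheme has a pair of opposite Borel subgroups over $\OO$, and it splits over an unramified extension. They give a triangular decomposition $S=\fr n^-\oplus\fr t\oplus\fr n$. We have
\begin{equation}\label{eq:span}
S=\fr n^-+\fr n+[\fr n,\fr n^-],
\end{equation}
because after the extension $\fr t$ is spanned by coroots.

\smallskip
\emph{Step 1: a pro-$p$ group.} Put $M=[L,L_{\fr r}]$, and consider the subalgebra
\[
V=\fr n+\pi S+M .
\]
The ideal $[\fr g,\fr r]$ kills every finite-dimensional simple $\fr g$-module \cite[Ch.~I, \S5.3]{Bou}, and $\fr n$ acts nilpotently on every such module. So $L$ has a basis in which $\ad(\fr n+M)$ is strictly upper triangular. In this basis $\ad V$ is strictly upper triangular modulo $\pi$. In particular the lower central series of $V$ satisfies
\begin{equation}\label{eq:pronilpotent}
\gamma_{jd+1}(V)\subset\pi^jL\qquad\text{for all }j\geq0 .
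\end{equation}

If $x\in L$ and $\ad x$ is nilpotent, then $\exp(\ad x)\in\Aut(L)$, since $p>d$. Moreover $\ad x$ is a polynomial in $\exp(\ad x)$ with coefficients in $\Z_p$. Let $\Gamma$ be the closed group generated by these automorphisms, for all ad-nilpotent $x\in V$. It is unitriangular modulo $\pi$, so it is a pro-$p$ group. It preserves every ideal of $\fr g$.

\smallskip
\emph{Step 2: a $\Gamma$-stable submodule of $L$ is stable under $\ad V$.} It is enough to check that $V$ is spanned by ad-nilpotent elements. This is clear for $\fr n$ and for $M$. The span of the ad-nilpotent elements of $S$ contains $\fr n$ and $\fr n^-$. It is stable under $\exp(\ad x)$ for $x\in\fr n$, hence under $\ad\fr n$. By \eqref{eq:span} it is all of $S$, which settles the summand $\pi S$.

\smallskip
\emph{Step 3: there are at most $2^\rho$ perfect $\Gamma$-stable subalgebras of $L$.} Let $H$ be one. By Step 2 it is an ideal of the subalgebra $H+V$. Since $H$ is perfect,
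\[
H\subset\gamma_j(H+V)\subset H+\gamma_j(V)\qquad\text{for all }j\geq1 .
\]
By \eqref{eq:pronilpotent}, it follows that $H=\bigcap_j\gamma_j(H+V)$. So $H$ is determined by $H+V$.

Now $H\subset[L,L]\subset S+M$. Hence $H+V$ is the preimage in $S+M$ of a subalgebra $\fr h$ of $S/\pi S$. As $H$ is perfect, $\fr h=[\fr h,\fr h]+\bar{\fr n}$, where $\bar{\fr n}$ is the image of $\fr n$. After extending the residue field, Lemma \ref{lem:horo} leaves at most $2^\rho$ possibilities for $\fr h$.

\smallskip
Finally, $\Gamma$ acts on each of the finite sets in \eqref{eq:modp}. So $\ell(L)$ is congruent modulo $p$ to the total number of fixed points. This number is at most $2^\rho$ by Step 3, and it is positive because $H=0$ is fixed. Thus $\ell(L)\neq0$, and the last assertion follows from Theorem \ref{thm:limit}.
\end{proof}

\subsection{Open questions}
Theorem \ref{thm:generic} leaves out finitely many primes for each Lie ring. We do not know whether $\ell(L)$ can vanish at one of them. Rossmann's conjecture also has a form for topological zeta functions \cite[Section 8]{Ros}. That form does not depend on any single prime, and it is not decided by Theorem \ref{thmA}.

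\end{document}
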